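\documentclass[a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\lo}{\mathit{lo}}
\newcommand{\hi}{\mathit{hi}}

\begin{document}

\title{Optimal-Depth Completion of Sorting Networks is $\Sigma_2^P$-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We settle the complexity of the central step in the search for optimal-depth
sorting networks. In 2014, Bundala, Codish, Cruz-Filipe, Schneider-Kamp and
Z\'avodn\'y determined the optimal depth $T(n)$ for $n\leq16$ inputs by fixing
prefixes and asking a SAT solver to complete them. Their formulas have
exponential size, and they conjectured that the underlying problem is
$\Sigma_2^P$-complete. We prove that deciding whether a given prefix can be
completed in $d$ further layers is $\Sigma_2^P$-complete. This holds even if
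the prefix has depth $O(\log n)$ and its best completion is known to have depth
$\lceil\log_2n\rceil$ or $\lceil\log_2n\rceil+1$. The construction also shows,
unconditionally, that some prefixes cannot be refuted with fewer than
$2^{n^\varepsilon}$ test inputs. For two-layer prefixes we give a short
argument showing that $T(n)\geq T(\lceil n/2\rceil)+2$. It yields Parberry's
bound $T(9)\geq7$ without a computer and, from the known optimal depths,
$T(25)\geq11$ and $T(33)\geq12$.
\end{abstract}

\section{Introduction}

A sorting algorithm is data oblivious if the positions it compares are chosen
before the input is seen. Sorting networks are the usual model for such
algorithms~\cite{Knuth}. Values travel along $n$ channels, and each comparator
puts the values on two channels in order. Comparators on disjoint channels form
a layer, and the number of layers, or depth, is the parallel running time.

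Let $T(n)$ be the least depth of a sorting network on $n$ channels. Ajtai,
Koml\'os and Szemer\'edi~\cite{AKS} proved that $T(n)=O(\log n)$, and Kahale et
al.~\cite{Kahale} that $T(n)\geq(3.27-o(1))\log_2n$. Exact values have come
slowly. Floyd and Knuth found them for $n\leq8$ (see~\cite{Knuth}). In 1989
Parberry~\cite{Parberry9} used a supercomputer to settle $n=9$ and $n=10$.
Twenty-five years later Bundala et al.~\cite{BCCSZ} reached $n=16$, and Codish
et al.~\cite{CCEMS} then showed that $T(17)=10$.

These computer proofs share one method. Symmetry reduces the first layers to a
short list of prefixes. For each prefix, a search then decides whether it can
be completed to a sorting network of the desired depth. In~\cite{BCCSZ,CCEMS}
the search is done by a SAT solver, on a formula with one conjunct for each of
exponentially many Boolean inputs. To show that there is no completion, it is
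enough to find a subset of the inputs that no completion sorts, and in practice
this makes the formulas much smaller.

Bundala et al.\ close their paper by asking whether the exponential size is
necessary. They note that the question has the form $\exists\forall$, and they
conjecture that it is $\Sigma_2^P$-complete, by analogy with the minimization
problems of Umans~\cite{Umans}. To our knowledge, the closest earlier result is
Parberry's~\cite{ParberryV}: deciding whether a given network sorts is
coNP-complete, even at logarithmic depth. This is the case in which no layer
may be added. It leaves open whether polynomially many calls to a SAT solver
could always decide completion, for instance by collecting counterexamples one
at a time.

In this paper we prove the conjecture for completion of a given prefix. The
main obstacle is that a reduction must control depth exactly, although optimal
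sorting networks are unknown for all large $n$. We overcome it with two ideas.

\begin{description}
\item[Hiding a Pivot]
Our prefix leaves one input untouched and sorts the others, except within a
short window of ranks. The disorder in the window encodes a quantified formula.
A value from a prescribed range of ranks can be obtained reliably from $2^t$
channels exactly when the formula is true.

\item[Forcing a Binary Search]
The untouched input has so many possible ranks that a completion of depth
$\lceil\log_2n\rceil$ must locate it by an almost perfect binary search. In
layer $t+1$ this search needs the hidden pivot. The window is sorted while the
search is busy elsewhere, so its unknown optimal depth never enters the count.
\end{description}

Encoding truth assignments in Boolean inputs goes back to~\cite{ParberryV}, and
succinct covering problems are a familiar source of
$\Sigma_2^P$-hardness~\cite{Umans2}. Counting the channels that a value can
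reach is a standard lower-bound technique, used for example in~\cite{Kahale}.

Our hard prefixes have logarithmic depth, whereas those of~\cite{BCCSZ} have
two layers. For the latter we prove a lower bound that applies to all of them
at once. We do not determine a new exact value of $T(n)$, and we do not improve
its asymptotic bounds.

\section{Preliminaries on sorting networks}

A \emph{comparator} $(i,j)$ puts the smaller of the values on channels $i$ and
$j$ on channel $i$, and the larger on channel $j$. A \emph{layer} is a possibly
empty set of comparators on disjoint channels, and a \emph{network} is a
sequence of layers. We write $C;D$ for concatenation. A network is
\emph{standard} if $i<j$ in all its comparators. A \emph{sorting network} is a
standard network all of whose outputs are in ascending order. To check this, it
suffices to consider Boolean inputs, or inputs with distinct
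values~\cite{Knuth}. Logarithms are to base~2.

\begin{definition}
A \emph{completion} of a standard network $C$ is a standard network $D$ such
that $C;D$ is a sorting network. We denote its least depth by $T(C)$. The
\emph{completion problem} asks, given $n$ in unary, a network $C$ on $n$
channels and an integer $d$, whether $T(C)\leq d$.
\end{definition}

If $C$ has $m$ layers, this is the question whether the formula $\Psi_C$
of~\cite{BCCSZ} for total depth $m+d$ is satisfiable. The prefix is essential
to any hardness statement. Without it, and with $d\leq n$, there are only
polynomially many instances of each size. By Mahaney's theorem~\cite{Mahaney},
such a problem is not even NP-hard unless $\mathrm P=\mathrm{NP}$.

\begin{theorem}\label{thm:main}
The completion problem is $\Sigma_2^P$-complete under polynomial-time many-one
reductions. It remains so when $d=\lceil\log n\rceil$, the network $C$ has depth
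$O(\log n)$, and $T(C)\in\{d,d+1\}$.
\end{theorem}

We use two published constructions.
\begin{itemize}
\item For some integer $\gamma$, a sorting network on $m\geq2$ channels of depth
at most $\gamma\log m$ can be built in time polynomial in $m$~\cite{AKS}.
\item On $2^\sigma$ channels there is a network of depth $\sigma$ that sorts
every \emph{bitonic} sequence~\cite{Batcher}. A sequence is bitonic if it is a
cyclic shift of one that first rises and then falls, where either part may be
empty.
\end{itemize}

It is convenient to ignore the numbering of the channels. A network \emph{sorts
up to renaming} if one fixed permutation of its channels makes all its outputs
sorted.

\begin{lemma}[Untangling~\cite{Knuth}]\label{lem:untangle}
From a network $C$ one can compute in polynomial time a standard network $C'$
of the same depth whose output is a fixed permutation of the output of $C$.
Moreover, $T(C')\leq d$ if and only if $C;D$ sorts up to renaming for some
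network $D$ of depth $d$.
\end{lemma}
\begin{proof}
Go through $C$ in order. Whenever a comparator is not standard, reverse it and
exchange the names of its two channels in all later layers. This gives $C'$. A
completion of $C'$ yields $D$ by renaming channels. Conversely, untangling
$C;D$ gives a standard network $C';D'$ that sorts up to renaming. A standard
network leaves the input $\langle1,\ldots,n\rangle$ unchanged, so the renaming
is the identity.
\end{proof}

We therefore allow non-standard networks from now on, and write $T(C)$ for
$T(C')$. Among distinct values, the $r$-th \emph{largest} is said to have
\emph{rank} $r$. The following facts are well known.

\begin{lemma}\label{lem:basic}
Consider any network.
\begin{enumerate}
\item[(a)] A channel carries a value of rank at most $r$ if and only if it
carries $1$ when the $r$ largest inputs are replaced by $1$ and the others
by~$0$.
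\item[(b)] A value can reach at most $2^i$ channels in $i$ layers. The value on
a channel is a monotone function of the values on at most $2^i$ channels $i$
layers earlier.
\item[(c)] The ranks that a given channel can carry after a given layer form an
interval.
\end{enumerate}
\end{lemma}
\begin{proof}
Thresholding commutes with $\min$ and $\max$, which gives (a). Part (b) follows
by induction on $i$. For (c), take the inputs to be permutations of
$1,\ldots,n$. Exchanging two consecutive values changes every input by at
most~$1$, and hence every intermediate value by at most~$1$. Such exchanges
connect all permutations.
\end{proof}

Finally, suppose that some inputs are fixed to $+\infty$ or $-\infty$. A
comparator that receives such a value routes its inputs in a predetermined way,
so it can be deleted after renaming channels. This operation, called
\emph{pruning}, leaves a network on the other inputs in which every remaining
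comparator keeps its layer.

\section{Encoding a quantified formula in a prefix}\label{sec:prefix}

We reduce from the following $\Sigma_2^P$-complete problem~\cite{Wrathall}.
Given a formula $\varphi$ in 3-CNF, decide whether
\begin{equation}\label{eq:qbf}
\exists a\in\{0,1\}^k\ \ \forall u\in\{0,1\}^{k'}\ \ \neg\varphi(a,u).
\end{equation}
By adding unused variables, we may assume that $k=2^t\geq8$.

\subsection{Covered Sets}

Introduce variables $h_1,\ldots,h_{2k}$, and let
\[
\psi=\bigvee_{i=1}^k(\neg h_{2i-1}\wedge\neg h_{2i})\ \vee\
\Bigl(\varphi(h_1,h_3,\ldots,h_{2k-1},u)\wedge
\bigwedge_{i=1}^k(\neg h_{2i-1}\vee\neg h_{2i})\Bigr).
\]
This formula has $K=2k+k'$ variables. An assignment \emph{covers} a set
$S\subseteq\{1,\ldots,2k\}$ if it satisfies $\psi$ and has $h_i=1$ for all
$i\in S$. For $a\in\{0,1\}^k$, put
$S_a=\{2i-1\mid a_i=1\}\cup\{2i\mid a_i=0\}$.

\begin{lemma}\label{lem:cover}
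An assignment $(h,u)$ covers $S_a$ if and only if $h$ is the indicator vector
of $S_a$ and $\varphi(a,u)$ holds. Every set of at most $k$ elements that is not
of the form $S_a$ is covered by some assignment.
\end{lemma}
\begin{proof}
If $h_i=1$ on $S_a$, then the first part of $\psi$ is false. The second part
then says that $h$ vanishes outside $S_a$ and that $\varphi(a,u)$ holds. Any
other set of at most $k$ elements misses some pair $\{2i-1,2i\}$, so its
indicator vector satisfies the first part of $\psi$.
\end{proof}

Thus, if \eqref{eq:qbf} is true, some $S_a$ is not covered. If it is false,
every set of at most $k$ elements is covered.

For $1\leq i\leq2k$, let
\[
\Lambda_i=h_i\wedge\psi\wedge\bigwedge_v(v\vee\neg v),
\]
where $v$ runs over the $K$ variables. We regard $\Lambda_i$ as a
\emph{monotone} formula in the $2K$ literals. Let $Q$ be the total number of
leaves of these formulas, and write them with binary gates in depth
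$O(\log Q)$. If a set $A$ of at most $K$ literals satisfies $\Lambda_i$, then
$A$ contains exactly one literal of each variable. It is then an assignment
that satisfies $\psi$ and has $h_i=1$.

\subsection{The Prefix}

Put $\eta=2k(K+2)$. Let $s=2^\sigma$ be the least power of two greater than
$\eta+2k$, and let $\delta=\gamma\log(8s)$. Then any $8s$ or fewer channels can
be sorted in $\delta$ layers. Let $B=2^b$ be the least power of two with
\[
B\geq8s\,2^\delta\qquad\text{and}\qquad B\geq2(K+1)(KQ+k+s+1),
\]
and set
\[
R=\Bigl\lfloor\frac B{K+1}\Bigr\rfloor,\qquad
R'=\Bigl\lceil\frac B{2k(K+1)}\Bigr\rceil,\qquad
d=t+1+b,\qquad n=2^d-s=2kB-s.
\]
Then $d=\lceil\log n\rceil$, and $n$ is polynomial in the size of
\eqref{eq:qbf}. These choices give
\begin{equation}\label{eq:budget}
(K+1)(R+1)>B,\qquad B/R'\leq2k(K+1),\qquad K(R+Q)+kR'\leq B-s-1.
\end{equation}
The last inequality holds because $KR\leq B-B/(K+1)$ and
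$kR'\leq B/(2(K+1))+k$.

Let $J=\{B-2s+1,\ldots,B\}$. We call $B-s+1,\ldots,B-s+2k$ the \emph{formula
positions} of $J$, and its other elements the \emph{filler positions}.

One of the $n$ inputs, the \emph{probe}, is not touched by the prefix. The other
$n-1$ inputs form the \emph{list}. Within the list we reserve a group of $R+Q$
inputs for each literal, and a group of $R'$ inputs for each filler position.
The literal groups take at most $2B$ inputs, by \eqref{eq:budget}. Since
$s\leq4k(K+3)$ and $K\geq16$, the filler groups take at most
$2sR'\leq5B+2s\leq6B$. As $n-1\geq15B$, at least $B$ list inputs belong to no
group. We call them \emph{spare}.

The prefix $C$ acts on the list in five steps.
\begin{enumerate}
\item Sort each literal group, and call its $Q$ smallest outputs the
\emph{copies} of the literal. Evaluate each $\Lambda_i$ with a fresh copy at
every leaf, using $\min$ for $\wedge$ and $\max$ for $\vee$. Call the result
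$x_{B-s+i}$. For a filler position $j$, let $x_j$ be the minimum of its group,
computed by a tournament.
\item Sort the $n-1-2s$ list channels that do not hold an $x_j$. Call their
values $p_1\geq p_2\geq\cdots$.
\item For each $j\in J$, use two comparators to compute
$x'_j=\max(\min(x_j,p_{j-2s}),p_{j+2s})$.
\item Sort the list channels that do not hold an $x'_j$. Call their values
$q_1\geq q_2\geq\cdots$.
\item For each $j\in J$, compare $x'_j$ with $q_j$. Call the smaller output
$\lo_j$ and the larger $\hi_j$.
\end{enumerate}
The network $C$ has depth $O(\log n)$ and can be built in polynomial time. Its
outputs are the probe, the $\lo_j$ and $\hi_j$ for $j\in J$, and the $q_j$ for
$j\notin J$.

\subsection{Outputs of the Prefix}

For an input with distinct values, let $y_1>\cdots>y_{n-1}$ be the values in
the list.

\begin{lemma}\label{lem:window}
There is a set $W$ of $8s$ channels, containing all $\lo_j$ and $\hi_j$, on
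which $C$ outputs $y_{B-4s+1},\ldots,y_{B+4s}$ in some order. Every other $y_i$
is output on a channel that depends only on~$i$.
\end{lemma}
\begin{proof}
Within the list, $p_i$ has rank between $i$ and $i+2s$. Since
$p_{j+2s}\leq x'_j\leq p_{j-2s}$, each of the $2s$ values $x'_j$ has rank between
$B-4s+1$ and $B+4s$. Hence $q_i=y_i$ for $i\leq B-4s$, and $q_i=y_{i+2s}$ for
$i>B+2s$. Let $W$ consist of the channels of the $x'_j$ and of the other $6s$
values $q_i$. Step~5 acts inside $W$.
\end{proof}

\begin{lemma}\label{lem:boolean}
Give the list a Boolean input with $r$ ones, where $B-s-1\leq r\leq B$. Let $A$
be the set of literals that have a copy equal to $1$. Then $|A|\leq K$, and
$x'_j=x_j$ for all $j\in J$. Moreover, $q_j=1$ for $j\leq r-\eta$, and $q_j=0$
for $j>r$.
\end{lemma}
\begin{proof}
A copy equals $1$ only if its group contains more than $R$ ones, so $|A|\leq K$
by \eqref{eq:budget}. At a filler position, $x_j=1$ requires $R'$ ones in its
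group. Hence at most $2k+B/R'\leq\eta$ of the $x_j$ equal $1$. The number of
ones among the $p_i$ therefore lies between $r-\eta\geq B-2s$ and $r\leq B$. So
$p_{j-2s}=1$ and $p_{j+2s}=0$ for all $j\in J$, and Steps~3 and~4 change
nothing.
\end{proof}

Each $a\in\{0,1\}^k$ defines a \emph{pivot}
\[
P_a=\min\{\hi_{B-s+i}\mid i\in S_a\}.
\]
We call $P_a$ \emph{good} on a given input if it is one of
$y_{B-s},\ldots,y_B$.

\begin{lemma}\label{lem:pivot}
Take an input with distinct values. Let $A$ be the set of Lemma~\ref{lem:boolean}
for the Boolean input that marks the $B-s-1$ largest values of the list. Then
$P_a$ is good unless $A$ is an assignment that covers $S_a$.
\end{lemma}
\begin{proof}
We apply Lemmas~\ref{lem:basic}(a) and~\ref{lem:boolean} to the list. First mark
its $B$ largest values. Every formula position $j$ satisfies
$j\leq B-s+2k<B-\eta$, so $q_j=1$ and $\hi_j=1$. Hence $P_a\geq y_B$.

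Now mark its $B-s-1$ largest values. At every formula position $q_j=0$, so
$\hi_j=x_j$. If $P_a>y_{B-s}$, then $x_{B-s+i}=1$ for all $i\in S_a$. By
monotonicity, $A$ satisfies $\Lambda_i$ for all these $i$. Since $|A|\leq K$, it
is an assignment that covers $S_a$.
\end{proof}

\section{Completing the prefix}

We now show that $T(C)\leq d$ if and only if \eqref{eq:qbf} is true.

\subsection{Insertion}

A value $c$, the \emph{carrier}, can be inserted into a sorted sequence
$z_1\geq\cdots\geq z_{2^m-1}$ in $m$ layers. Compare $c$ with the middle entry.
Then, recursively and in parallel, insert the larger output into the entries
before the middle, and the smaller output into those after it.

By induction, the first $i$ layers of this network have the following
properties.
\begin{itemize}
\item They touch only the entries whose index is a multiple of $2^{m-i}$.
\item They leave $2^i$ \emph{blocks}, each made of a carrier and $2^{m-i}-1$
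consecutive untouched entries. Every value in a block is at least every value
in the next block.
\item The first block has carrier $\max(c,z_{2^{m-i}})$, and the last has
carrier $\min(c,z_{2^m-2^{m-i}})$.
\end{itemize}

\begin{lemma}\label{lem:range}
We have $d\leq T(C)\leq d+1$.
\end{lemma}
\begin{proof}
The probe must be able to reach $n>2^{d-1}$ outputs, so $T(C)\geq d$.

For the upper bound, let $\lambda=2^{d+1-\delta}$, so that $8s<\lambda\leq2^d$.
Prepend fewer than $\lambda$ entries $+\infty$ to $y_1,\ldots,y_{n-1}$, so that
the index of $y_{B-4s}$ becomes a multiple of $\lambda$. Append entries $-\infty$
up to length $2^{d+1}-1$, and insert the probe. The first $\delta$ layers avoid
$W$, so we can sort $W$ during these layers. Finally, prune the added entries.
\end{proof}

\subsection{A Good Pivot Suffices}

\begin{lemma}\label{lem:upper}
For every $a$ there is a network $D_a$ of depth $d$ such that $C;D_a$ sorts, up
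to one fixed renaming, all inputs with distinct values on which $P_a$ is good.
\end{lemma}
\begin{proof}
The network has four phases.

\emph{Phase 1 ($t$ layers).} Prepend $s$ entries $+\infty$ to
$y_1,\ldots,y_{n-1}$, which gives $2^d-1$ entries. Run the first $t$ layers of
the insertion of the probe. They touch only entries $y_{2iB-s}$ with $i\geq1$,
and these lie outside $W$. At the same time, compute $P_a$ by a tournament on
$k=2^t$ channels of $W$.

The added entries and all of $W$ lie in the first block. The other blocks are
finished by continuing the insertion for $b+1$ layers. It remains to sort, in
$b+1$ layers, the carrier $c$ of the first block together with
$y_1,\ldots,y_{2B-s-1}$.

\emph{Phase 2 (one layer).} Compare $c$ with $P_a$, and put $g=\max(c,P_a)$ and
$\ell=\min(c,P_a)$. Let $z_1>\cdots>z_{2B-s-2}$ be the sequence
$y_1,\ldots,y_{2B-s-1}$ with $P_a$ removed. Since $P_a$ is good,
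$z_{B-s-1}>P_a>z_B$. Hence
\begin{equation}\label{eq:order}
\ell\leq g,\qquad \ell\leq z_{B-s-1},\qquad g\geq z_B.
\end{equation}
The $z_i$ with $B-4s<i<B+4s$ occupy the other $8s-1$ channels of $W$ in an
unknown order. Every other $z_i$ is on a known channel.

\emph{Phase 3 ($b-\sigma$ layers).} Run the first $b-\sigma$ layers of two
insertions: that of $g$ into $z_1,\ldots,z_{B-1}$, and that of $\ell$ into
$z_{B-s},\ldots,z_{2B-s-2}$. The first touches only $z_s,z_{2s},\ldots,z_{B-s}$.
The second touches only $z_{B-1},z_{B-1+s},\ldots,z_{2B-2s-1}$. They can
therefore run in parallel.

We have $\delta\leq b-\sigma$ and $B/2^\delta\geq8s$. So in their first $\delta$
layers the insertions touch only indices at most $B-8s$ or at least $B+7s-1$.
We use these layers to sort the $8s-1$ channels of $W$. Each $z_i$ is thus on a
known channel by the time it is needed.

\emph{Phase 4 ($\sigma$ layers).} The values now fall into three parts.
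\begin{itemize}
\item The \emph{upper part} consists of all blocks of the first insertion
except the last. Its values are $z_1,\ldots,z_{B-s-1}$ and $\max(g,z_{B-s})$.
\item The \emph{lower part} consists of all blocks of the second insertion
except the first. Its values are $\min(\ell,z_{B-1})$ and
$z_B,\ldots,z_{2B-s-2}$.
\item The \emph{middle part} is the sequence
$\ell',g',z_{B-s+1},\ldots,z_{B-2}$ of length $s$, where
$\ell'=\max(\ell,z_{B-1})$ and $g'=\min(g,z_{B-s})$.
\end{itemize}
By \eqref{eq:order}, the upper values are at least $\max(\ell,z_{B-s})$, and all
other values are at most this. Likewise, the lower values are at most
$\min(g,z_{B-1})$, and all others are at least this. It therefore suffices to
sort each part separately. The upper and lower parts are sorted by continuing
their insertions for $\sigma$ layers.

We claim that the middle part is bitonic. If $\ell'\leq g'$, it rises and then
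falls. Otherwise, $\ell>z_{B-s}$ or $z_{B-1}>g$. In the first case
$g'=z_{B-s}$, and the sequence is decreasing. In the second case
$\ell'=z_{B-1}$, and the cyclic shift $z_{B-s+1},\ldots,z_{B-2},\ell',g'$ is
decreasing. So Batcher's network sorts the middle part in $\sigma$ layers.

The total depth is $t+1+(b-\sigma)+\sigma=d$.
\end{proof}

\subsection{A Good Pivot Is Necessary}

The next lemma holds for every completion of depth $d$, whatever its structure.

\begin{lemma}\label{lem:forced}
Suppose that $D$ has depth $d$ and that $C;D$ sorts up to renaming. Then there
is a channel whose value after $t$ layers of $D$ is smaller than the probe
whenever the probe has rank $B-s$, and larger than the probe whenever the probe
has rank $B+1$.
\end{lemma}
\begin{proof}
Let $i\in\{t,t+1\}$ and $\lambda=2^{d-i}$. At most $2^i$ channels can carry the
probe after $i$ layers of $D$. Each of them reaches at most $\lambda$ outputs.
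By Lemma~\ref{lem:basic}(c), the ranks that it can carry at this point form an
interval of at most $\lambda$ integers. The probe can have any rank, so these
intervals cover $\{1,\ldots,n\}$, where $n=2^i\lambda-s$.

Let $c_i$ be one of these channels whose interval contains $1$. Then $c_i$ never
carries a rank greater than $\lambda$. Suppose that the interval of another of
the channels contained a rank at most $\lambda-s$. The two intervals would cover
at most $2\lambda-s-1$ ranks, and all the intervals together at most
$2^i\lambda-s-1<n$. This is impossible. Hence a probe of rank at most
$\lambda-s$ is on $c_i$ after $i$ layers.

For $i=t$ we have $\lambda=2B$, so probes of rank $B-s$ and of rank $B+1$ are
both on $c_t$. For $i=t+1$ we have $\lambda=B$, so the former are on $c_{t+1}$
and the latter are not. Layer $t+1$ must therefore compare $c_t$ with another
channel $c'$, and $c_{t+1}$ is one of the two outputs. It is the larger output,
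since otherwise it would receive a value smaller than a probe of rank $B+1$.
Thus $c'$ has the stated property.
\end{proof}

\begin{lemma}\label{lem:lower}
If \eqref{eq:qbf} is false, then $T(C)>d$.
\end{lemma}
\begin{proof}
Suppose not, and take the channel of Lemma~\ref{lem:forced}. Its value after
$t$ layers is a monotone function $F$ of the outputs of $C$, and it depends only
on a set $Z$ of at most $2^t=k$ channels. Let $J'=\{j\in J\mid\hi_j\in Z\}$. We
construct two Boolean inputs that contradict the monotonicity of $F$.

The input $w$ has ones on $B$ spare inputs and zeros everywhere else, including
the probe. Refine it to distinct values, with the probe largest among the
zeros. The probe then has rank $B+1$. By Lemmas~\ref{lem:forced}
and~\ref{lem:basic}(a), $F(C(w))=1$.

For the input $w'$, choose an assignment that covers
$\{i\mid1\leq i\leq2k,\ B-s+i\in J'\}$. One exists by Lemma~\ref{lem:cover}. Fill
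with ones the groups of its $K$ literals and the groups of the filler positions
in $J'$. By \eqref{eq:budget} this uses at most $B-s-1$ ones. Add ones on spare
inputs until the list has exactly $B-s-1$ ones, and set the probe to $1$. Refine
$w'$ to distinct values, with the probe smallest among the ones. The probe then
has rank $B-s$, so $F(C(w'))=0$.

On $w$, all $x_j$ are $0$. By Lemma~\ref{lem:boolean}, the outputs of $C$ that
equal $1$ are exactly the $\hi_j$ with $j\in J$ and the $q_j$ with $j\leq B-2s$.
On $w'$, we have $x_j=1$ for every $j\in J'$, and hence $\hi_j=1$ for these $j$.
Also $q_j=1$ for $j\leq B-2s$, because $B-s-1-\eta\geq B-2s$. So
$C(w)\leq C(w')$ on all of $Z$, which gives $F(C(w))\leq F(C(w'))$. This is a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every network has a completion of depth at most $n$~\cite{Knuth}, so we may
assume $d\leq n$. The problem then asks whether there is a network $D$ of
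polynomial size such that $C;D$ sorts every Boolean input. It therefore lies in
$\Sigma_2^P$.

For hardness, map \eqref{eq:qbf} to $d$ and the untangled form of the prefix $C$
of Section~\ref{sec:prefix}. If \eqref{eq:qbf} is true, some $S_a$ is not
covered. Then $P_a$ is always good by Lemma~\ref{lem:pivot}, and $T(C)\leq d$ by
Lemmas~\ref{lem:upper} and~\ref{lem:untangle}. If \eqref{eq:qbf} is false, then
$T(C)>d$ by Lemma~\ref{lem:lower}. In both cases $T(C)\in\{d,d+1\}$ by
Lemma~\ref{lem:range}.
\end{proof}

\begin{corollary}
No polynomial-time algorithm with access to a SAT oracle solves the completion
problem, unless the polynomial hierarchy collapses to $\mathrm P^{\mathrm{NP}}$.
\end{corollary}

\section{Refuting prefixes}

Lower bounds on $T(n)$ are obtained by showing that prefixes have no shallow
completion. We now consider how much evidence this takes.

\subsection{Test Inputs}

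A set $X$ of Boolean inputs \emph{refutes} $(C,d)$ if there is no standard
network $D$ of depth $d$ for which $C;D$ sorts all of $X$. The windows
of~\cite{BCCSZ} are refuting sets, and so is the final set of counterexamples in
any counterexample-guided search that finds no completion. The following result
needs no complexity assumption.

\begin{theorem}\label{thm:tests}
There is an $\varepsilon>0$ such that, for infinitely many $n$, some standard
network $C$ of depth $O(\log n)$ has $T(C)>\lceil\log n\rceil$, while every set
that refutes $(C,\lceil\log n\rceil)$ has at least $2^{n^\varepsilon}$ elements.
\end{theorem}
\begin{proof}
Apply the construction to a tautology $\varphi$ of constant size, with $k'=0$.
Then \eqref{eq:qbf} is false, so $T(C)>d$. Let $X$ have fewer than $2^k-1$
elements. Refine each of them to an input with distinct values, and add the
input $\langle1,\ldots,n\rangle$.

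By Lemma~\ref{lem:cover}, an assignment covers at most one set $S_a$. By
Lemma~\ref{lem:pivot}, on each of our inputs at most one of the $2^k$ pivots
fails to be good. So some $P_a$ is good on all of them, and $C;D_a$ sorts all of
them up to a fixed renaming. After untangling, this renaming is the identity,
because $\langle1,\ldots,n\rangle$ is among the inputs. Hence the untangled
network sorts $X$, and $X$ is not a refuting set. Since $n\leq k^{O(1)}$, the
bound follows.
\end{proof}

\subsection{Two-Layer Prefixes}

For two-layer prefixes, one choice of inputs already gives a useful bound.
Pruning was used for lower bounds on size by Van Voorhis~\cite{VanVoorhis}, and
Plaxton and Suel~\cite{PlaxtonSuel} bounded the depth of shuffle-based networks
by finding values that are never compared. We combine these ideas with the
decomposition of two layers into paths and cycles, which~\cite{BCCSZ} uses to
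enumerate prefixes.

\begin{theorem}\label{thm:two}
Every two-layer network $C$ on $n$ channels has $T(C)\geq T(\lceil n/2\rceil)$.
Consequently, $T(n)\geq T(\lceil n/2\rceil)+2$ for all $n\geq3$.
\end{theorem}
\begin{proof}
Extend the first layer to a matching $M$ with $\lfloor n/2\rfloor$ pairs,
without adding comparators to the network. The union of $M$ and the second
layer is a union of two matchings, so it is bipartite. Color the channels red
and blue accordingly, making red the channel that $M$ misses, if there is one.
Then $\lceil n/2\rceil$ channels are red, and every comparator of $C$ joins a red
channel to a blue one.

Leave the red inputs free. Fix a blue input to $+\infty$ if its channel is the
larger output of a comparator in the first layer, and to $-\infty$ otherwise.
After the first layer the free values are still on the red channels. So no
comparator of $C$ receives two free values.

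Let $D$ be a completion of $C$. Pruning $C;D$ deletes all of $C$ and leaves a
network on $\lceil n/2\rceil$ channels that sorts up to renaming. By
Lemma~\ref{lem:untangle}, the depth of $D$ is at least $T(\lceil n/2\rceil)$.

For the second claim, apply this to the first two layers of an optimal network,
padded with empty layers if necessary. For $n\geq3$ we have
$T(\lceil n/2\rceil)\geq1$, so no padding can in fact occur.
\end{proof}

Starting from $T(2)=1$, the theorem gives $T(3)\geq3$, $T(5)\geq5$ and
$T(9)\geq7$. The last of these is the result that Parberry~\cite{Parberry9}
obtained by exhaustive search. Starting from $T(13)=9$~\cite{BCCSZ} and
$T(17)=10$~\cite{CCEMS}, it gives the bounds in Table~\ref{tab:bounds}, which we
have not found in the literature.

\begin{table}[ht]
\centering
\begin{tabular}{|r|c|c|c|c|}
\hline
$n$ & 25 & 33 & 49 & 65\\
\hline
$T(n)\geq$ & 11 & 12 & 13 & 14\\
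\hline
\end{tabular}
\caption{Lower bounds obtained from Theorem~\ref{thm:two}.}
\label{tab:bounds}
\end{table}

\section{Conclusions and future work}

We have shown that completing a prefix in a given number of layers is
$\Sigma_2^P$-complete, and that refuting a prefix can take $2^{n^\varepsilon}$
test inputs. Both statements hold for prefixes of logarithmic depth. In the
worst case, therefore, the large formulas of the SAT approach cannot be avoided
by choosing the test inputs well. Unless the polynomial hierarchy collapses,
they cannot be avoided by a better encoding either.

Our reduction uses the fact that a small part of the network can be sorted in
parallel at no cost in depth. This has no counterpart when comparators are
counted, and we leave open whether optimal-size completion is
$\Sigma_2^P$-complete. The complexity of completion for prefixes of constant
depth is also open.

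Theorem~\ref{thm:two} does not settle $T(18)$. It shows, however, that at least
one bound first obtained by a large search has a short proof. The known values
satisfy $T(2m-1)=T(m)+3$ for $m=4,6,7,9$. An argument that gains this third
layer would explain the optimal depths for $11$, $13$ and $17$ channels without
a computer.

\begin{thebibliography}{99}

\bibitem{AKS}
M.~Ajtai, J.~Koml\'os and E.~Szemer\'edi.
Sorting in $c\log n$ parallel steps.
\emph{Combinatorica} 3:1--19, 1983.

\bibitem{Batcher}
K.~E. Batcher.
Sorting networks and their applications.
In \emph{AFIPS Spring Joint Computer Conference}, pages 307--314, 1968.

\bibitem{BCCSZ}
D.~Bundala, M.~Codish, L.~Cruz-Filipe, P.~Schneider-Kamp and J.~Z\'avodn\'y.
Optimal-depth sorting networks.
\emph{J. Comput. Syst. Sci.} 84:185--204, 2017. arXiv:1412.5302.

\bibitem{CCEMS}
M.~Codish, L.~Cruz-Filipe, T.~Ehlers, M.~M\"uller and P.~Schneider-Kamp.
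Sorting networks: to the end and back again.
\emph{J. Comput. Syst. Sci.} 104:184--201, 2019. arXiv:1507.01428.

\bibitem{Kahale}
N.~Kahale, T.~Leighton, Y.~Ma, C.~G. Plaxton, T.~Suel and E.~Szemer\'edi.
Lower bounds for sorting networks.
In \emph{STOC}, pages 437--446, 1995.

\bibitem{Knuth}
D.~E. Knuth.
\emph{The Art of Computer Programming}, Volume~3, Section~5.3.4.
Addison-Wesley, second edition, 1998.

\bibitem{Mahaney}
S.~R. Mahaney.
Sparse complete sets for NP: solution of a conjecture of Berman and Hartmanis.
\emph{J. Comput. Syst. Sci.} 25:130--143, 1982.

\bibitem{ParberryV}
I.~Parberry.
Single-exception sorting networks and the computational complexity of optimal
sorting network verification.
\emph{Math. Systems Theory} 23:81--93, 1990.

\bibitem{Parberry9}
I.~Parberry.
A computer-assisted optimal depth lower bound for nine-input sorting networks.
\emph{Math. Systems Theory} 24:101--116, 1991.

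\bibitem{PlaxtonSuel}
C.~G. Plaxton and T.~Suel.
A lower bound for sorting networks based on the shuffle permutation.
\emph{Math. Systems Theory} 27:491--508, 1994.

\bibitem{Umans}
C.~Umans.
The minimum equivalent DNF problem and shortest implicants.
In \emph{FOCS}, pages 556--563, 1998.

\bibitem{Umans2}
C.~Umans.
Hardness of approximating $\Sigma_2^p$ minimization problems.
In \emph{FOCS}, pages 465--474, 1999.

\bibitem{VanVoorhis}
D.~C. Van Voorhis.
Toward a lower bound for sorting networks.
In \emph{Complexity of Computer Computations}, pages 119--129. Plenum, 1972.

\bibitem{Wrathall}
C.~Wrathall.
Complete sets and the polynomial-time hierarchy.
\emph{Theoret. Comput. Sci.} 3:23--33, 1976.

\end{thebibliography}

\end{document}
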